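# Homoclinic gluing of cross rolls in the full Boussinesq equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the untruncated equations of three-dimensional Rayleigh-Bénard convection have an attracting inverse homoclinic bifurcation of mutually perpendicular rolls. It occurs between rigid, poorly conducting plates at every sufficiently small Prandtl number. As the Rayleigh number grows, a periodic competition of two sets of cross rolls splits at a saddle square into two one-sided oscillations. Stationary cross rolls and squares follow. With nearly stress-free plates of suitable conductance, the same bifurcations occur in the opposite order at every positive Prandtl number. The period diverges logarithmically on both sides of the transition, with coefficients in the exact ratio 2:1. The proof uses a four-mode system that is a controlled limit of the hydrodynamic equations in an elongated periodic cell.

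&nbsp;

A dissipative system with a symmetry usually has several equivalent patterns, and their competition can make it time dependent [1]. In a gluing bifurcation, two oscillations related by the symmetry reach the same saddle and join into one oscillation that visits both patterns [2]. Such transitions are known from computations and experiments on fluids [3]. They depend on the global behavior of an unstable manifold, which makes them hard to deduce from the equations of motion.

Rayleigh-Bénard convection (RBC) at low Prandtl number is a well-studied example. Thual [4] found relaxation oscillations of square patterns, and Galerkin models traced them to a homoclinic bifurcation [5]. Pal, Kumar, Maity and Dana [6] resolved the transition in simulations with stress-free plates for $Pr\le0.025$. They reproduced it with four modes, fitted power laws with unequal exponents to the period on its two sides, and suggested that it might be seen between rigid plates. Later numerical work added rotation and magnetic fields [7]. The closest analytical studies concern mode interactions in Boussinesq convection [8] and symmetry-breaking instabilities of squares [9]. To our knowledge, the gluing of cross rolls has so far rested on simulations and truncations.

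In this article we derive the whole bifurcation sequence of Ref. [6] from the Boussinesq equations, in a cell of our choosing. We obtain it for rigid plates, show that it is not confined to low Prandtl numbers, and determine how the period diverges. The mechanism is a mean flow that couples each set of rolls to a sideband. Such flows were studied by Siggia and Zippelius and, for long waves, by Pismen [10]. We also use the known dependence of the competition between rolls and squares on the conductance of the plates [11].

With the layer depth and the thermal diffusion time as units, the velocity $\mathbf v=(\mathbf v_\perp,v_3)$ and the temperature deviation $\theta$ obey

$$
\begin{aligned}
Pr^{-1}(\partial_t+\mathbf v\cdot\nabla)\mathbf v&=-\nabla p+\nabla^2\mathbf v+Ra\,\theta\,\mathbf e_3,\\
(\partial_t+\mathbf v\cdot\nabla)\theta&=\nabla^2\theta+v_3,\qquad \nabla\cdot\mathbf v=0 .
\end{aligned}\tag{1}
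$$

At the plates $z=\pm\frac12$ we impose

$$v_3=0,\qquad \partial_z\mathbf v_\perp=\mp S\,\mathbf v_\perp,\qquad \partial_z\theta=\mp Bi\,\theta .\tag{2}$$

The friction coefficient $S$ is infinite for rigid plates and zero for stress-free plates. The Biot number $Bi$ is infinite for perfect conductors.

All fields have period $2\pi/(jK)$ in $x$ and $2\pi/K$ in $y$, where $j$ is an integer. We first consider flows invariant under a half-turn about the vertical axis, and treat other perturbations at the end. The critical wave vectors will be

$$\mathbf p_{1,2}=K(\pm j,\,j),\qquad \mathbf q_{1,2}=K(\pm j,\,j+1).$$

The rolls $\mathbf p_1$ and $\mathbf p_2$ are exactly perpendicular. We write the planform as $\phi=\phi_X+\phi_Y$, with

$$
\begin{aligned}
\phi_X&=2X_1\cos\mathbf p_1\!\cdot\mathbf x+2X_2\cos\mathbf p_2\!\cdot\mathbf x,\\
\phi_Y&=2Y_1\cos\mathbf q_1\!\cdot\mathbf x-2Y_2\cos\mathbf q_2\!\cdot\mathbf x .
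\end{aligned}
$$

The symmetry $\mathcal R:(x,y)\mapsto(\pi/K-x,\;y+\pi/K)$ exchanges the indices 1 and 2. Table I defines the patterns, with the names used in Ref. [6]. The sidebands $Y_i$ give each pattern a slow spatial modulation.

**TABLE I.** Convective patterns.

| Pattern | Time dependence | Roll amplitudes | Action of $\mathcal R$ |
|---|---|---|---|
| OCR-I | periodic | $X_1-X_2$ changes sign | shifts time by half a period |
| OCR-II | periodic | $X_1-X_2$ never vanishes | exchanges two cycles |
| CR | stationary | $X_1\ne X_2$ | exchanges two states |
| SQ | stationary | $X_1=X_2$ | fixes the state |

**Theorem.** *Consider any of the following cases.*

*(a) The plates are rigid, $Pr>0$ is sufficiently small, and $Bi$ is a suitable number of order $Pr^4$.*

*(b) $Pr>0$ is arbitrary, and $Bi<\infty$ and $S>0$ are suitably chosen. Here $S$ can be taken arbitrarily small.*

*(c) The plates are stress-free and perfectly conducting, and $Pr$ is sufficiently large.*

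*Then there are a cell and an interval of $Ra$, as close to the onset in that cell as we please, for which Eqs. (1) and (2) have an attracting, locally invariant two-dimensional manifold among the half-turn symmetric flows. It carries the sequence of stable states*

$$\text{OCR-I}\xrightarrow{\ \text{homoclinic}\ }\text{OCR-II}\xrightarrow{\ \text{Hopf}\ }\text{CR}\xrightarrow{\ \text{pitchfork}\ }\text{SQ}.\tag{3}$$

*The arrows point toward larger $Ra$ in case (a), and toward smaller $Ra$ in cases (b) and (c). At the first transition, $Ra=Ra_h$, the square is a saddle with a single unstable eigenvalue $\lambda$ and two homoclinic orbits. As $\epsilon=|Ra/Ra_h-1|\to0$, the periods of OCR-I and OCR-II satisfy*

$$\tau_{\rm I}=\frac2\lambda\ln\frac1\epsilon+2C+o(1),\qquad \tau_{\rm II}=\frac1\lambda\ln\frac1\epsilon+C+o(1),\tag{4}$$

*with the same constant $C$.*

We begin with the periods, using the classical estimate for passage near a saddle [12]. We show below that the stable eigenvalue $-\lambda_s$ on the manifold satisfies $\lambda_s>\lambda$, and that the splitting $D(Ra)$ of the separatrices has a simple zero at $Ra_h$.

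Choose coordinates near the saddle that are odd under $\mathcal R$ and have the separatrices as axes. Then

$$\dot w_1=w_1[\lambda+O(|w|+\epsilon)],\qquad \dot w_2=-w_2[\lambda_s+O(|w|+\epsilon)].$$

Let an orbit enter a small box with $|w_1|=d$. It leaves with $w_2=O(d^{\,\nu})$ for some $\nu>1$. Modulo $\mathcal R$, both kinds of cycle are fixed points of the same return map. Hence $d=|D|+O(d^{\,\nu})$, and $d/\epsilon$ has the same positive limit on both sides of $Ra_h$.

Now integrate $\dot w_1/w_1$ across the box. The term $O(|w|)$ decays exponentially away from the times of entry and exit, so its integral converges to the sum of two integrals along the separatrices. The time spent outside the box also converges. One loop therefore takes the time $\lambda^{-1}\ln(1/\epsilon)+C+o(1)$. OCR-II consists of one loop and OCR-I of two, which gives Eq. (4). In particular, $\ln\tau/\ln(1/\epsilon)\to0$ on both sides, so no power law holds.

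We now derive the four-mode system. Put $k^2=s_X=|\mathbf p_i|^2$ and $s_Y=|\mathbf q_i|^2$, so that $s_Y-s_X\sim k^2/j$ for large $j$. The squared wave numbers of the cell are $K^2(l^2j^2+l'^2)$ with integers $l,l'$.

Call $j\ge4$ admissible if the fractional part of $\sqrt2\,j$ is less than $1/4$. Since $(2j^2+2j+1)^{1/2}<\sqrt2\,j+3/4$, the only wave vectors with squared length in $[s_X,s_Y]$ are then $\pm\mathbf p_i$ and $\pm\mathbf q_i$. The admissible integers have bounded gaps, because an irrational rotation returns to an interval in bounded time.

In each case we shall arrange that the neutral curve takes the same value at $s_X$ and $s_Y$, has opposite nonzero slopes there, and is higher outside $[s_X,s_Y]$. The linear problem is self-adjoint, so our four modes are then neutral and all other modes decay. The center manifold theorem for parabolic systems [13] gives a locally attracting, $\mathcal R$-invariant, four-dimensional manifold of any finite smoothness. The growth rates $\sigma_X,\sigma_Y$ can be set independently through $Ra$ and $K$. Their derivatives with respect to $Ra$ are positive, with ratio tending to one as $j\to\infty$.

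To find the cubic terms, write Eq. (1) for $\psi=(\mathbf v,\theta)$ as $M\partial_t\psi=L\psi-N(\psi,\psi)$. Here $M=\mathrm{diag}(1/(Ra\,Pr),1)$, $L$ is symmetric, and $N(\psi,\psi')=M(\mathbf v\cdot\nabla)\psi'$. A critical mode with planform $\phi$ and squared wave number $s$ has

$$\mathbf v_\perp=W'(z)\nabla\phi,\qquad v_3=sW(z)\phi,$$

with $W$ even. Midplane symmetry removes the quadratic terms of the amplitude equations.

For a critical field $\psi$, the second-order field is $\psi_2=L^{-1}N(\psi,\psi)$. After an integration by parts, the cubic forcing of a critical mode $e$ is

$$\langle N(\psi,e),\psi_2\rangle-\langle e,N(\psi_2,\psi)\rangle ,\tag{5}$$

where brackets denote averages over the cell. We split $\psi_2$ into a toroidal part, which is a horizontal solenoidal flow, and a poloidal part, which includes the temperature.

Consider the poloidal part for two critical wave vectors of equal length and with sum $\mathbf G$. Reflection in the vertical plane through $\mathbf G$ exchanges them and fixes the poloidal mode. The first term of (5) is therefore symmetric in the two critical modes. The second is both symmetric and antisymmetric, so it vanishes. Thus, as $j\to\infty$, the poloidal contribution is minus the gradient of

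$$V=-\frac{\langle N(\psi,\psi),\psi_2\rangle}{4\mathcal M}
=g\Big\langle\tfrac12|A|^4+\tfrac12|B|^4+b\,|A|^2|B|^2\Big\rangle .\tag{6}$$

Here $A=X_1+Y_1e^{iKy}$, $B=X_2-Y_2e^{iKy}$ and $\mathcal M=\langle\psi,M\psi\rangle/\langle\phi^2\rangle$. The numbers $g>0$ and $gb$ are the self-coupling and cross-coupling of perpendicular rolls.

Let $\Pi$ be the projection onto horizontal solenoidal fields. The toroidal part $\mathbf U$ solves exactly

$$\nabla^2\mathbf U=Pr^{-1}\,(s_YW_YW_X''-s_XW_XW_Y'')\;\Pi(\phi_Y\nabla\phi_X).\tag{7}$$

We shall see that its limiting effect is to advect $\phi$ by the depth average $\bar{\mathbf U}=\kappa\,\Pi(\phi_Y\nabla\phi_X)$. For rigid plates, $\kappa$ is the same at all wave vectors; we label this case $\gamma=1$. In cases (b) and (c), only the wave vectors $(0,\pm K)$ survive; we label this case $\gamma=0$.

No resonant quartet contains an odd number of sidebands. The advection therefore adds $\frac12\partial H/\partial X_i$ to $\dot X_i$ and $-\frac12\partial H/\partial Y_i$ to $\dot Y_i$, where $H=\frac12\langle\bar{\mathbf U}\cdot\phi_Y\nabla\phi_X\rangle$. The vectors $\mathbf q_1-\mathbf p_1$, $\mathbf q_1+\mathbf p_2$, $\mathbf q_2-\mathbf p_1$ and $\mathbf q_1-\mathbf p_2$ all lie at $45^\circ$ to the rolls in the limit, while the contribution of $\mathbf q_i+\mathbf p_i$ tends to zero. Taking the first four in order gives

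$$H=\frac{\kappa k^2}{2}\Big\{(X_1Y_1+X_2Y_2)^2+\gamma\big[(X_1Y_2+X_2Y_1)^2+X_1^2Y_2^2+X_2^2Y_1^2\big]\Big\}.$$

Set $(\sigma_X,\sigma_Y)=\sigma(\mu_1,\mu_2)$ with $\sigma>0$ small. Measure the amplitudes in units of $(\sigma/g)^{1/2}$ and time in units of $1/\sigma$. With $\rho=\kappa k^2/(2g)$ and $c=(1+\gamma)\rho$, we obtain

$$
\begin{aligned}
\dot X_1&=X_1\big[\mu_1-X_1^2-bX_2^2-(2-\rho)Y_1^2-(b-2\gamma\rho)Y_2^2\big]+(b+c)X_2Y_1Y_2,\\
\dot Y_1&=Y_1\big[\mu_2-Y_1^2-bY_2^2-(2+\rho)X_1^2-(b+2\gamma\rho)X_2^2\big]+(b-c)Y_2X_1X_2,
\end{aligned}\tag{8}
$$

together with the two equations given by $1\leftrightarrow2$. We first take $j$ large, and then $\sigma$ small for that $j$. The exact vector field on the center manifold is then arbitrarily close to (8) on bounded sets, with any fixed number of derivatives in the amplitudes and in $\mu_1,\mu_2$.

It remains to verify the assertions about the neutral curve and $\mathbf U$, and to find which coefficients occur. We show that any $\rho>0$ is attainable in the limit, with $b=12/5$ in case (a) and $b=673/473$ in cases (b) and (c).

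*Rigid plates* require two classical facts [14]. For $Bi=0$, the neutral Rayleigh number exceeds 720 at every $s>0$. For small $s$ and $Bi$, neutrality is given by an analytic relation

$$s\Big(\frac{Ra}{720}-1\Big)-2Bi-\frac{17}{462}s^2+O\big(s^3+s^2|Ra-720|+sBi+Bi^2\big)=0,$$

whose left side is positive for unstable modes. Impose this relation at $s_X$, and impose its divided difference between $s_X$ and $s_Y$. The implicit function theorem gives $Ra=720+O(k^2)$ and $Bi\sim17k^4/924$.

The left side is strictly concave for small $s$, so its two zeros are simple and are the only small ones. Larger wave numbers are stable by the first fact, since the neutral Rayleigh number increases with $Bi$. The neutral curve thus has the required form.

Let $Pr\to0$ with $\chi=k^2/(720Pr^2)$ fixed and $jPr$ tending to a positive constant. The critical modes have

$$\theta=\phi\,[1+O(k^2)],\qquad W=30(z^2-\tfrac14)^2+O(k^2),\qquad \mathcal M=1+O(k).$$

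The second-order temperature and poloidal stream function are odd in $z$. At $\mathbf G=0$ their equations decouple into the operators $\partial_z^2$ and $\partial_z^4$, which are invertible on odd functions with our boundary conditions. The coupling between them is $O(|\mathbf G|)$. The following estimates are therefore uniform over the wave vectors that occur.

The thermal forcing is $W'|\nabla\phi|^2+O(k^4)$. It produces a temperature $\Theta$ with $\Theta'=W|\nabla\phi|^2+O(k^3)$. The horizontal inertial forcing is $Pr^{-1}[\nabla\varpi+O(k^4)]$, where

$$\varpi=\tfrac12W'^2|\nabla\phi|^2+\tfrac12k^2WW''\phi^2 .$$

It drives a poloidal flow with horizontal velocity $O(k^2)$ and vertical velocity $O(k^3)$. This flow has zero depth average, so its advection of $\theta$ contributes only $O(k^5)$ to (5). The cross terms between thermal and inertial forcing are also $O(k^5)$.

For an even profile $f(z)$, let $F''=f+\text{const}$, with $F(\pm\frac12)=0$ and $\int F\,dz=0$. Define $I[f]=\int|F'|^2dz$. Since $\int W^2dz=10/7$, the terms of order $k^4$ give

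$$V=\frac5{14}\langle|\nabla\phi|^4\rangle+\frac1{4\cdot720\,Pr^2}\sum_{\mathbf G}|\mathbf G|^2I[\varpi_{\mathbf G}].$$

We have $\langle|\nabla\phi|^4\rangle=k^4\langle6|A|^4+6|B|^4+8|A|^2|B|^2\rangle$. The component of $\varpi$ at $2\mathbf p_1$ is $\frac12k^2(WW''-W'^2)A^2$, and that at $\mathbf p_1+\mathbf p_2$ is $k^2WW''AB$. The others follow by symmetry. Hence

$$g=k^4\Big(\frac{30}7+\chi I_s\Big),\qquad b=\frac{20/7+2\chi I_c}{30/7+\chi I_s},\tag{9}$$

where $I_s=I[WW''-W'^2]$ and $I_c=I[WW'']$.

The function $F'$ is the odd primitive of $f$ with its first Legendre component removed. For the two profiles, its coefficients on the Legendre polynomials of degrees 3, 5 and 7 in $2z$ are

$$450\Big(\frac5{495},-\frac1{4095},-\frac1{3003}\Big),\qquad 450\Big(\frac7{495},-\frac{23}{4095},\frac3{3003}\Big).$$

Thus $I_c\ge\frac{49}{25}I_s$. As $\chi$ increases, $b$ runs from $2/3$ to more than $3.9$, and we choose $\chi$ so that $b=12/5$.

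The profile in Eq. (7) is $(s_Y-s_X)WW''+O(k^4)$, and $s_Y-s_X$ is of order $k^3$. So $\mathbf U=O(k^3)$. Its contribution to (5) through the momentum equation is $O(k^5)$, and its contribution through the heat equation is advection by $\bar{\mathbf U}$. From $\int\frac12(z^2-\frac14)WW''dz=15/7$ we get

$$\kappa\sim\frac{15(s_Y-s_X)}{7Pr},\qquad \rho\sim\frac{15}{14\,jPr\,(30/7+\chi I_s)} .$$

Because the admissible $j$ have bounded gaps, any $\rho>0$ is approached as $Pr\to0$, with no values of $Pr$ omitted. For the value of $\rho$ selected below, the formulas give $I_s=2.954$, $I_c=6.379$, $k\approx31Pr$ and $j\approx0.10/Pr$.

*Stress-free plates* with $Bi=\infty$ have classical coupling coefficients [15], which we recover from Eq. (6). Rescale the layer to $0<z<\pi$, so that $k^2=1/2$, $Ra=27/4$, $\theta=\phi\sin z$ and $W=3\sin z$. The thermal forcing is $\frac32(|\nabla\phi|^2+\frac12\phi^2)\sin2z$. Its slowly varying part contributes $\frac9{16}\langle(|A|^2+|B|^2)^2\rangle$ to $\mathcal MV$, and nothing is forced at $2\mathbf p_i$.

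At $\mathbf p_1+\mathbf p_2$, the amplitudes $\hat w$ and $\hat\theta$ of $\sin2z$ solve

$$-25\hat w+\tfrac{27}4\hat\theta=\tfrac{27}{4}Pr^{-1}AB,\qquad \hat w-5\hat\theta=\tfrac32AB .$$

The four wave vectors of this type add $(225+81Pr^{-1}+135Pr^{-2})\langle|AB|^2\rangle/473$ to $\mathcal MV$. Therefore

$$b=\frac{673+72Pr^{-1}+120Pr^{-2}}{473}\qquad(S=0,\ Bi=\infty).\tag{10}$$

This tends to $673/473$ in case (c).

For case (b) we lower $Bi$, keeping $S=0$ for the moment. Put $t=s/\pi^2$ and $R=Ra/\pi^4<27/4$. Expanding the even neutral mode in a sine series gives the neutral curve

$$\frac{Bi}4=\Lambda(t,R)=\sum_{n\ \rm odd}\frac{x_n}{n^2-x_n},\qquad x_n=\frac{Rt}{(n^2+t)^2}-t ,$$

where $\Lambda$ increases with $R$. Every critical point of $\Lambda$ in $t$ is a nondegenerate maximum. To see this, note that $x_n<0$ and $x_n'<0$ for $n\ge3$. At a critical point we must then have $x_1'>0$, which forces $t<1$ and $0<x_1<1$. For $t<1$ and $n\ge3$ we also have $|x_n'|<1$ and $x_n''<0$. It follows that

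$$x_1'<\tfrac14(1-x_1)^2,\qquad x_1''=-(1+x_1')\frac{4-2t}{1-t^2}<-2,$$

and so $\Lambda''<-2+\frac18+2\sum_{n\ge3}n^{-4}<0$.

The neutral curve thus has a unique, nondegenerate minimum, and $b$ is continuous for $0<Bi\le\infty$. Since $\Lambda(0,R)=0$ and $\Lambda$ has no local minimum, $k\to0$ as $Bi\to0$. The long-wave calculation leading to Eq. (9) then applies with the stress-free profile $W$ and $\chi\to0$, and gives $b\to2/3$. By Eq. (10), some finite $Bi$ gives $b=673/473$ at the prescribed $Pr$.

The nondegenerate minimum persists for small $S$. For large $j$, it lets us choose $K$ so that $s_X$ and $s_Y$ are neutral together, as required. The poloidal coefficients are continuous as $S\to0$ and $j\to\infty$.

In cases (b) and (c), the forcing in Eq. (7) is $O(1/(jPr))$. The response is negligible except in the lowest vertical mode at $(0,\pm K)$, whose eigenvalue is $-(K^2+2S)[1+o(1)]$. This mode becomes independent of $z$ and its shear tends to zero, so it advects the velocity and temperature together. Integrating Eq. (7) over the depth gives

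$$\kappa\sim\frac{(s_Y-s_X)\int W'^2dz}{Pr\,(K^2+2S)} .$$

In case (b), taking $S$ to be a suitable multiple of $1/j$ gives any $\rho>0$. In case (c) we find $\rho\sim2j/Pr$, and we take an admissible $j$ near $\rho Pr/2$. This completes the derivation of Eq. (8).

We next locate a double zero eigenvalue of the squares. For positive amplitudes, define

$$P=X_1X_2,\qquad Q=Y_1Y_2,\qquad \xi=\ln(X_1/X_2),\qquad \eta=\ln(Y_1/Y_2).$$

Put $h=b-1$ and $\rho_\pm=(1\pm2\gamma)\rho$, and let a prime denote $\frac12\,d/dt$. Equation (8) becomes

$$
\begin{aligned}
\xi'&=[hP-(b+c)Q]\sinh\xi+(b-2+\rho_-)Q\sinh\eta,\\
\eta'&=(b-2-\rho_-)P\sinh\xi+[hQ-(b-c)P]\sinh\eta,\\
P'/P&=\mu_1+[(b+c)Q-(b+1)P]\cosh\xi-(b+2-\rho_+)Q\cosh\eta,\\
Q'/Q&=\mu_2-(b+2+\rho_+)P\cosh\xi+[(b-c)P-(b+1)Q]\cosh\eta .
\end{aligned}\tag{11}
$$

Squares have $\xi=\eta=0$, and any $P,Q>0$ occur for suitable $\mu_1,\mu_2$. The derivative of the last two right sides with respect to $(P,Q)$ is $-\Gamma^{-1}$, where

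$$\Gamma=\frac1{(b+1)^2+f^2-4}\begin{pmatrix}b+1&f-2\\-f-2&b+1\end{pmatrix},\qquad f=c+\rho_+ .$$

We shall have $f>2$, so the squares are stable to perturbations of $P$ and $Q$.

Let $J$ be the Jacobian of the first two equations with respect to $(\xi,\eta)$. Set $\beta_1=-\det J$ and $\beta_2=\operatorname{tr}J=(c-1)P-(c+1)Q$. The trace vanishes at

$$P=c+1,\qquad Q=c-1 .$$

There $J_{22}=-J_{11}=n$, with $n=m-2h$ and $m=c^2-1$. Moreover,

$$\beta_1=n^2-m[\rho^2-(b-2)^2]=\begin{cases}\frac34m^2+(h^2-6h+\frac34)m+4h^2,&\gamma=1,\\[2pt] h\,[4h-(6-h)m],&\gamma=0.\end{cases}$$

For $\gamma=1$ and $h=7/5$ we take $m$ to be the larger root. For $\gamma=0$ and $h=200/473$ the root is $400/1319$. Both roots are simple and positive. Thus $J$ is nilpotent and nonzero, and $(\beta_1,\beta_2)$ can replace $(Q/P,\rho)$ as local parameters.

To compute the normal form, set $E_1=|J_{12}|$ and $E_2=|J_{21}|$, so that $E_1E_2=n^2$. Write $\xi=\sqrt{E_1}\,u_1$ and $\eta=\pm\sqrt{E_2}\,u_2$, choosing the sign so that the linear equations are $u_1'=u_2'=n(u_2-u_1)$. From now on, $x$ and $y$ denote the phase-plane coordinates

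$$x=\tfrac12(u_1+u_2),\qquad y=n(u_2-u_1).$$

On the two-dimensional center manifold, $(\delta P,\delta Q)=\mathbf z_0x^2+\mathbf z_1xy+\mathbf z_2y^2+\cdots$. The coefficients of $\cosh\xi$ and $\cosh\eta$ in Eq. (11) are the vectors

$$\mathbf R_1=\big(n-2P,\,-(b+2+\rho_+)P\big),\qquad \mathbf R_2=\big(-(b+2-\rho_+)Q,\,-n-2Q\big).$$

Matching the terms in $x^2$ and $xy$ gives

$$
\begin{aligned}
\mathbf z_0&=\Gamma\mathbf r_0,& \mathbf r_0&=\tfrac12(E_1\mathbf R_1+E_2\mathbf R_2),\\
\mathbf z_1&=\Gamma\big[\mathbf r_1-2\,\mathrm{diag}(P^{-1},Q^{-1})\,\mathbf z_0\big],& \mathbf r_1&=(E_2\mathbf R_2-E_1\mathbf R_1)/(2n).
\end{aligned}\tag{12}
$$

Divide the vector field by $1+\delta P/P$, which preserves its orbits. The equations for $\xi$ and $\eta$ then involve $\delta P$ and $\delta Q$ only through

$$\omega=\delta Q/Q-\delta P/P=\omega_0x^2+\omega_1xy+\cdots .$$

To third order they read

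$$
\begin{aligned}
x'&=y+\omega\Big[-hx+\tfrac12\Big(1+\frac{hc}n\Big)y\Big]+\frac n6(E_2u_2^3-E_1u_1^3),\\
y'&=\omega\,[\,2nhc\,x-(h+n)y\,].
\end{aligned}\tag{13}
$$

The cubic normal form is $x''=a_3x^3+b_3x^2x'$. Here $a_3$ is the coefficient of $x^3$ in $y'$. The number $b_3$ is the coefficient of $x^2y$ in $y'$ plus three times that of $x^3$ in $x'$. Therefore

$$a_3=2nhc\,\omega_0,\qquad b_3=2nhc\,\omega_1-(4h+n)\,\omega_0+\tfrac n2(E_2-E_1).\tag{14}$$

Table II evaluates these formulas. In both cases $a_3<0<b_3$.

**TABLE II.** Rounded values of the algebraic quantities in Eqs. (12) and (14).

| | Case (a): $\gamma=1$, $b=12/5$ | Cases (b), (c): $\gamma=0$, $b=673/473$ |
|---|---|---|
| $m$ | $5.77728$ | $0.303260$ |
| $c$ | $2.60332$ | $1.141604$ |
| $n$ | $2.97728$ | $-0.542406$ |
| $E_1,\ E_2$ | $1.44565,\ 6.13163$ | $0.079927,\ 3.68093$ |
| $\mathbf r_0$ | $(-5.4903,\ -40.5897)$ | $(-0.7874,\ 0.0864)$ |
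| $\mathbf r_1$ | $(0.2095,\ 0.8975)$ | $(0.7406,\ -1.5997)$ |
| $\mathbf z_0$ | $(-4.03978,\ -1.82883)$ | $(-0.2659,\ 0.5057)$ |
| $\mathbf z_1$ | $(0.4541,\ -0.2014)$ | $(-0.0113,\ -3.5882)$ |
| $\omega_0,\ \omega_1$ | $-0.0195,\ -0.2516$ | $3.695,\ -25.33$ |
| $a_3$ | $-0.424$ | $-1.935$ |
| $b_3$ | $1.68$ | $8.04$ |

We now apply the Takens-Bogdanov theorem for odd planar vector fields [16], in the time-reversed form that matches these signs. It describes a generic unfolding

$$x''=\beta_1x+\beta_2x'+a_3x^3+b_3x^2x'+\cdots,\qquad a_3<0<b_3 .$$

For $\beta_1<0$ and $\beta_2<0$ the origin is stable. At $\beta_1=0$ it becomes a saddle and emits two stable equilibria. For $\beta_1>0$ put $\zeta=a_3\beta_2/(b_3\beta_1)$. As $\zeta$ decreases, three bifurcations occur, at values that are exact in the limit $\beta_1\to0$:

- At $\zeta=1$, each equilibrium sheds a stable cycle in a nondegenerate Hopf bifurcation.
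- At $\zeta=4/5$, both cycles become homoclinic to the origin and the separatrices cross transversally. A single stable symmetric cycle emerges.
- At $\zeta\approx0.752$, this cycle meets an unstable cycle that surrounds it, and both disappear.

Fix $\rho$ slightly away from its value at the double zero, so that $\beta_2=-\delta<0$ where $\beta_1=0$. By Eq. (13), a small change $\omega$ in $\ln(Q/P)$ changes $(\beta_1,\beta_2)$ by $(2nhc,-m)\,\omega$. Along the branch of squares, with $\beta_1$ of order $\delta$, we therefore have

$$\zeta=\frac{|a_3|}{b_3}\Big(\frac\delta{\beta_1}+\frac m{2nhc}\Big)+o(1).$$

The constant term is $0.067$ for $\gamma=1$ and is negative for $\gamma=0$. As $\beta_1$ grows, $\zeta$ thus falls transversally through $1$ and $4/5$. We end the parameter interval at $\zeta=0.78$. The trace $\beta_2$ is negative at the gluing, so $\lambda_s>\lambda$.

Raising $Ra$ increases $\mu_1$ and $\mu_2$ equally in the limit, and moves $(P,Q)$ along $\Gamma(1,1)^T$. Since $f+2>b+1$, this lowers $Q/P$. Hence $\beta_1$ decreases with $Ra$ when $n>0$ and increases when $n<0$. These are the directions stated in the theorem.

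The attracting two-dimensional manifold, the hyperbolic states and the three nondegenerate bifurcations all persist under small smooth perturbations that commute with $\mathcal R$. We fix $\delta$, then take $j$ large and $\sigma$ small. The sequence (3) is then present in the Boussinesq equations themselves.

Finally, $(\xi,\xi')$ are coordinates on the manifold because $J_{12}\ne0$. A cycle therefore meets $\xi=0$ exactly when it surrounds the square. This identifies the two small cycles as OCR-II and the symmetric cycle as OCR-I, and completes the proof of the theorem.

The patterns also withstand perturbations that break the half-turn symmetry, where for $S=0$ we keep the total horizontal momentum zero. The amplitudes are then complex. Their moduli obey Eq. (8) with the last terms multiplied by $\cos\Phi$, where $\Phi=\arg(\bar X_1X_2Y_1\bar Y_2)$ satisfies

$$\Phi'=-\big[(b+c)Q\cosh\xi+(b-c)P\cosh\eta\big]\sin\Phi .$$

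The bracket equals $2hc>0$ at the double zero. Each hyperbolic stable state in (3) is thus asymptotically stable in the four moduli and $\Phi$. A Lyapunov function for it gives a trapping neighborhood that survives the small remainder terms. The moduli therefore stay near those of the pattern for all time, although the three remaining phases may drift.

We have shown that the gluing of perpendicular cross rolls, with its accompanying Hopf and pitchfork bifurcations, is a property of the full Boussinesq equations. It occurs between rigid plates at low Prandtl number in the order reported in Ref. [6], and at every Prandtl number for suitable plates. Our cells are elongated, the oscillations lie close to the square, and the thresholds on $Pr$ in cases (a) and (c) are not explicit. The theorem does not cover the square, stress-free cell simulated in Ref. [6]. If the gluing there is generic, the logarithmic law is expected there too, and the fitted exponents reflect a finite range of $\epsilon$. This can be tested by checking whether $\tau_{\rm I}-2\tau_{\rm II}\to0$ at equal distances from the transition.

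&nbsp;

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] P. Coullet, J. M. Gambaudo, and C. Tresser, C. R. Acad. Sci. Paris, Sér. I **299**, 253 (1984).

[3] J. M. Lopez and F. Marques, Phys. Rev. Lett. **85**, 972 (2000); J. Abshagen, G. Pfister, and T. Mullin, Phys. Rev. Lett. **87**, 224501 (2001).

[4] O. Thual, J. Fluid Mech. **240**, 229 (1992).

[5] P. Pal *et al.*, Europhys. Lett. **87**, 54003 (2009); P. K. Mishra, P. Wahi, and M. K. Verma, Europhys. Lett. **89**, 44003 (2010).

[6] P. Pal, K. Kumar, P. Maity, and S. K. Dana, arXiv:1301.6541 (2013).

[7] P. Maity and K. Kumar, arXiv:1410.2039; see also arXiv:1402.4332, arXiv:1612.02137 and arXiv:1712.07340.

[8] O. Podvigina and P. Ashwin, Physica D **234**, 23 (2007); T. Sengul and S. Wang, arXiv:1109.5655.

[9] A. M. Rucklidge, Proc. R. Soc. London A **453**, 107 (1997); D. Krmpotić, G. B. Mindlin, and C. Pérez-García, Phys. Rev. E **54**, 3609 (1996). For the use of a double zero eigenvalue to find global bifurcations in convection, see E. Knobloch and M. R. E. Proctor, J. Fluid Mech. **108**, 291 (1981).

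[10] E. D. Siggia and A. Zippelius, Phys. Rev. Lett. **47**, 835 (1981); L. M. Pismen, Phys. Lett. A **116**, 241 (1986).

[11] N. Riahi, Bull. Austral. Math. Soc. **24**, 339 (1981); D. R. Jenkins and M. R. E. Proctor, J. Fluid Mech. **139**, 461 (1984).

[12] P. Gaspard, J. Phys. Chem. **94**, 1 (1990).

[13] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981); M. Haragus and G. Iooss, *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems* (Springer, 2011).

[14] D. T. J. Hurle, E. Jakeman, and E. R. Pike, Proc. R. Soc. London A **296**, 469 (1967); C. J. Chapman and M. R. E. Proctor, J. Fluid Mech. **101**, 759 (1980).

[15] W. V. R. Malkus and G. Veronis, J. Fluid Mech. **4**, 225 (1958); A. Schlüter, D. Lortz, and F. Busse, J. Fluid Mech. **23**, 129 (1965).

[16] J. Carr, *Applications of Centre Manifold Theory* (Springer, 1981), Chap. 4; J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, 1983), Sec. 7.3.
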